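\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\proof}{\noindent\emph{Proof.}\ \ }
\newcommand{\qed}{~~$\Box$\par\medskip}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\sloppy

\title{{\bf Obstructions to Euclidean preferences:\\ Exactly how many voters it takes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $m\ge18$, we show that the one-dimensional Euclidean domain has a minimal obstruction
with $n$ voters and $m$ alternatives if and only if $3\le n\le m-1$.
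In every dimension $d$, the Euclidean profiles with at most $n$ voters are characterized by
finitely many obstructions if and only if $n\le\max\{d,2\}$.
In dimension one we also give an explicit infinite list of forbidden configurations, and we
prove that every Euclidean profile occurs inside some minimal obstruction.
\end{abstract}

\section{Introduction}
In the spatial model of voting, voters and alternatives are points in $\RR^d$, and each voter
ranks the alternatives by their distance from her own position.
The case $d=1$ originates with Hotelling~\cite{Ho} and Coombs~\cite{Co}.
It lies inside two other classical domains:
\begin{itemize}
\item the \emph{single-peaked} domain, which retains from the line only an ordering of the
alternatives;
\item the \emph{single-crossing} domain, which retains only an ordering of the voters.
\end{itemize}
These two orderings do not capture everything that distances impose.
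Accordingly, the recognition algorithms of Doignon \& Falmagne~\cite{DF}, Knoblauch~\cite{Kn},
and Elkind \& Faliszewski~\cite{EF} first order the alternatives and then solve a linear program.

\paragraph{Obstructions.}
Finitely many forbidden subprofiles suffice to describe single-peakedness
(Ballester \& Haeringer~\cite{BH}) and single-crossingness (Bredereck, Chen \& Woeginger~\cite{BCW}).
Chen, Pruhs \& Woeginger~\cite{CPW} proved that the one-dimensional Euclidean domain has no such
description.
For every $k\ge2$ they built a non-Euclidean profile with $2k$ voters and $4k$ alternatives that
becomes Euclidean when any voter is removed.
Peters~\cite{Pe} confirmed their conjecture that no dimension $d\ge2$ admits a finite description.
Neither theorem bounds the number of voters.

For very small electorates, finite descriptions do exist.
Every profile with at most $d$ voters is $d$-dimensional Euclidean (Bogomolnaia \& Laslier~\cite{BL}),
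and every single-peaked profile with two voters is one-dimensional Euclidean (Chen \& Grottke~\cite{CG}).
Bulteau \& Chen~\cite{BC} ask for a characterization in the case of three voters in the plane.
For the line, Elkind, Lackner \& Peters~\cite{ELP} ask for an explicit characterization by infinitely
many forbidden subprofiles, and \cite{CPW} asks for all obstructions that are minimal under the
deletion of voters and alternatives.

\paragraph{Scope and contribution of this paper.}
We bring both main theorems of \cite{CPW} into sharp form.
First, we determine the possible sizes of minimal obstructions on the line, up to finitely many cases:
with $m\ge18$ alternatives, the number of voters can be anything from $3$ to $m-1$, and nothing else.
Secondly, we show that the two positive results just quoted cover \emph{all} dimensions and
electorate sizes with a finite characterization.
So finiteness already fails for three voters on the line, and for $d+1$ voters in dimension $d\ge2$.
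This also strengthens the theorem of Peters.

We then turn to the shape of the obstructions on the line.
We give an explicit list of forbidden configurations, as requested in \cite{ELP}.
Its members need not be minimal, and we do not enumerate the minimal obstructions.
We show instead that these are as varied as the domain itself, since every Euclidean profile is
contained in one of them.

Several of our tools have a history.
Ruling out finite axiomatizations by breaking ties in a cyclic fashion goes back to
Scott \& Suppes~\cite{SS}, and \cite{CPW} also derives its contradiction by summing a cyclic
system of inequalities.
Our forbidden configurations are cancellation conditions in the sense of Scott~\cite{Sc}, for the
linear program of \cite{DF,Kn,EF}.
In higher dimensions we count sign patterns with Warren's theorem~\cite{Wa}, a standard method for
ordinal embeddings; see for instance Bilu \& Linial~\cite{BiLi}.

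\paragraph{Organization of the paper.}
Section~\ref{sec:defi} fixes the terminology and Section~\ref{sec:main} states the results.
Section~\ref{sec:tech} bounds the number of voters in a minimal obstruction, and
Sections~\ref{sec:frames} through~\ref{sec:many} construct obstructions of all sizes within these bounds.
Sections~\ref{sec:universal}, \ref{sec:char} and~\ref{sec:high} prove the remaining theorems.
Section~\ref{sec:conclusion} lists what is left open.

\section{Definitions, notations, and examples}
\label{sec:defi}
An $n\times m$ \emph{profile} consists of $n$ voters and $m$ alternatives, where each voter $v$ has a
strict linear order $\succ_v$ on the alternatives.
A profile \emph{contains} its \emph{subprofiles}, which arise by deleting and renaming voters and
alternatives.

\subsection{Euclidean profiles}
A profile is \emph{$d$-Euclidean} if there are points $E[a]\in\RR^d$ for the alternatives and
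$F[v]\in\RR^d$ for the voters such that $a\succ_v b$ implies $\|E[a]-F[v]\|<\|E[b]-F[v]\|$.
The pair $(E,F)$ is then a \emph{representation}.
Unless a dimension is mentioned, we mean $d=1$.
In this case the requirement on two alternatives with $E[a]<E[b]$ reads
\begin{equation}
\label{eq:mid}
2F[v]<E[a]+E[b] \mbox{~~if $a\succ_v b$,}\qquad 2F[v]>E[a]+E[b] \mbox{~~if $b\succ_v a$.}
\end{equation}
A \emph{minimal obstruction} is a non-Euclidean profile that becomes Euclidean whenever a single
voter or a single alternative is deleted.

\begin{example}
\label{ex:1}
In the following $4\times7$ profile, better alternatives are listed first.
\begin{quote}
Voter~ $v_1$:~~ 3~ 4~ 2~ 1~ 5~ 6~ 7 \\
Voter~ $v_2$:~~ 3~ 4~ 5~ 2~ 1~ 6~ 7 \\
Voter~ $v_3$:~~ 5~ 4~ 3~ 2~ 6~ 7~ 1 \\
Voter~ $v_4$:~~ 5~ 4~ 6~ 3~ 2~ 7~ 1
\end{quote}
Example~\ref{ex:2} will show that this is a minimal obstruction.
\end{example}

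\subsection{Single-peaked and single-crossing profiles}
A profile is \emph{single-peaked} if some linear order $<$ on the alternatives satisfies
\begin{itemize}
\item[(A1)] whenever $a<b<c$, no voter ranks $b$ below both $a$ and $c$.
\end{itemize}
It is \emph{single-crossing} if the voters can be numbered $v_1,\ldots,v_n$ so that for all $a$ and $b$,
the voters who prefer $a$ to $b$ form an initial or a final segment (possibly empty).
Euclidean profiles have both properties.
We will use two known results.

\begin{proposition}
\label{pr:finite}
(Ballester \& Haeringer~\cite{BH}; Bredereck, Chen \& Woeginger~\cite{BCW})\\
If a profile is not single-peaked, or not single-crossing, then the same holds for some subprofile with
at most four voters and at most six alternatives.
\end{proposition}

\begin{proposition}
\label{pr:two}
(Chen \& Grottke~\cite{CG})\\
Every single-peaked profile with at most two voters is Euclidean.
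\end{proposition}

For a given numbering of the voters, we call $<$ an \emph{axis} if it satisfies (A1) and
\begin{itemize}
\item[(A2)] whenever $a<b$, the voters who prefer $a$ to $b$ form an initial segment.
\end{itemize}
An axis is inherited by all subprofiles.
A representation is \emph{increasing} if $a<b$ implies $E[a]<E[b]$.

\subsection{Balanced configurations}
Fix two voters $u$ and $w$.
We write $a\lhd b$ if some alternative $z$ (possibly $a$ or $b$) satisfies
\begin{equation}
\label{eq:left}
\bigl(\{a,z\}\succ_u b \mbox{ ~and~ } b\succ_w z\bigr) \qquad\mbox{or}\qquad
\bigl(\{b,z\}\succ_w a \mbox{ ~and~ } a\succ_u z\bigr).
\end{equation}

\begin{observation}
\label{ob:left}
In a representation with $F[u]<F[w]$, the relation $a\lhd b$ implies $E[a]<E[b]$.
\end{observation}
\proof
In the first case of \eqref{eq:left}, the disagreement on $z$ and $b$ forces $E[z]<E[b]$ and
$F[u]<E[b]$.
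As $a$ is closer to $u$ than $b$ is, we get $E[a]<E[b]$.
The second case is symmetric.
\qed

\begin{definition}
\label{de:balanced}
Let $k\ge1$ and let $\pi$ be a permutation of $1,\ldots,2k$.
The \emph{balanced configuration} $\mathcal{B}(k,\pi)$ consists of voters $u,w,u_1,\ldots,u_k$ and
alternatives $a_1,\ldots,a_{2k}$, not necessarily distinct, such that for $j=1,\ldots,k$:
\begin{itemize}
\item $a_{2j-1}\lhd a_{2j}$, and voter $u_j$ prefers $a_{2j}$ to $a_{2j-1}$;
\item $a_{\pi(2j-1)}\lhd a_{\pi(2j)}$, and voter $u_j$ prefers $a_{\pi(2j-1)}$ to $a_{\pi(2j)}$.
\end{itemize}
\end{definition}
Including the witnesses $z$ from \eqref{eq:left}, this is a pattern of comparisons on at most $k+2$
voters and $4k$ alternatives.
It refers neither to an axis nor to an embedding.

\section{Statement of the main results}
\label{sec:main}
We begin with the sizes of the minimal obstructions on the line.

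\begin{theorem}
\label{th:size}
Let $m\ge18$.
A minimal obstruction with $n$ voters and $m$ alternatives exists if and only if $3\le n\le m-1$.
\end{theorem}

Every profile with $n$ voters is $n$-Euclidean \cite{BL}: place each alternative at the vector of its
ranks, and the $i$th voter far out on the negative $i$th coordinate axis.
A profile may need all $n$ dimensions even though its small parts fit into the plane.

\begin{theorem}
\label{th:high}
For all $n\ge3$ and $t\ge1$ there is a profile with $n$ voters such that
\begin{itemize}
\itemsep=0ex
\item[(a)] the profile is not $(n-1)$-Euclidean;
\item[(b)] every subprofile with at most $t$ alternatives is $2$-Euclidean.
\end{itemize}
\end{theorem}

Together these theorems decide the finiteness question for all parameters.

\begin{theorem}
\label{th:dichotomy}
Let $d,n\ge1$.
Among the profiles with at most $n$ voters, the $d$-Euclidean ones can be characterized by finitely
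many forbidden subprofiles if and only if $n\le\max\{d,2\}$.
\end{theorem}
\proof
For $n\le d$ nothing has to be forbidden, and for $d=1$ and $n=2$ we apply
Propositions~\ref{pr:finite} and~\ref{pr:two}.
Now let $n>\max\{d,2\}$, and suppose that there is a characterization whose forbidden subprofiles
have at most $t$ alternatives.
Some profile with at most $n$ voters is not $d$-Euclidean, although all its subprofiles with at most
$t$ alternatives are.
For $d=1$ we take a large three-voter profile from Theorem~\ref{th:size}, and for $d\ge2$ we
take the profile from Theorem~\ref{th:high}.
This profile contains a forbidden subprofile, which is then $d$-Euclidean; a contradiction.
\qed

The last two theorems concern the line, with any number of voters.

\begin{theorem}
\label{th:char}
A profile is Euclidean if and only if it is single-peaked, is single-crossing, and contains no
balanced configuration $\mathcal{B}(k,\pi)$.
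\end{theorem}

Since the first two conditions have explicit finite lists of forbidden configurations \cite{BH,BCW},
this gives an explicit list for the Euclidean domain.

\begin{theorem}
\label{th:universal}
Every Euclidean $n\times m$ profile is contained in a minimal obstruction with at most $n+m+2$ voters
and at most $2(n+m+2)$ alternatives.
\end{theorem}

\section{Technical results on axes}
\label{sec:tech}
This section shows that the order of the alternatives can be fixed in advance.
Facts of this kind underlie the algorithms in \cite{DF,Kn,EF}; we prove the versions that we need.

\begin{lemma}
\label{le:axis}
Every single-peaked and single-crossing profile has an axis.
\end{lemma}
\proof
Number the voters in single-crossing order, and let $u=v_1$ and $w=v_n$.
If $u$ and $w$ have the same preferences, then so do all voters, and their common order is an axis.
Otherwise Proposition~\ref{pr:two} gives a representation of these two voters with $F[u]<F[w]$.
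Let $<$ be its left-to-right order.
If $a<b$ and $a\succ_w b$, then also $a\succ_u b$.
Together with single-crossingness this yields (A2).

Suppose that some voter ranks $b$ last among $a<b<c$.
By (A2) we have $a\succ_u b$ and $c\succ_w b$.
Hence among these three alternatives, $u$ ranks $c$ last and $w$ ranks $a$ last.
So each of the three is ranked last by some voter, which contradicts single-peakedness.
\qed

A pair of alternatives is \emph{contested} if the voters do not all agree on it.
The \emph{core} of a profile is its restriction to the alternatives that lie in contested pairs.

\begin{lemma}
\label{le:core}
Let $\PP$ be a profile with axis $<$, and let $u=v_1$ and $w=v_n$.
\begin{itemize}
\itemsep=0ex
\item[(a)] Any two alternatives $a<b$ of the core satisfy $a\lhd b$.
\item[(b)] If the core has an increasing representation, then so does $\PP$.
\item[(c)] If $\PP$ is Euclidean, then it has an increasing representation.
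\end{itemize}
\end{lemma}
\proof
(a) By (A2), voter $u$ prefers the smaller and voter $w$ the larger member of every contested pair.
If $\{a,b\}$ is contested, the first case of \eqref{eq:left} holds with $z=a$.
If all voters prefer $a$ to $b$, choose a contested pair $\{b,z\}$.
Then $z<b$, since otherwise $w$ would violate (A1) on $a<b<z$.
Again the first case of \eqref{eq:left} holds.
If all voters prefer $b$ to $a$, the second case holds by symmetry.

(b) We insert the missing alternatives one at a time.
So let $z$ lie in no contested pair, and take an increasing representation of the profile without $z$.
Let $T$ be the set of alternatives that all voters prefer to $z$.
Let $L$ and $R$ consist of the other alternatives to the left and to the right of $z$, respectively;
all voters prefer $z$ to these.
By (A1) the axis has the form $L<T<z<R$ or $L<z<T<R$.
For a large number $M$, shift $L$ by $-3M$ and $R$ by $3M$, and place $z$ at $M$ in the first case
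and at $-M$ in the second.

The new embedding is increasing.
Every voter is closer to $T$ than to $z$, and closer to $z$ than to $L\cup R$.
The midpoints of pairs within $T$, and of pairs between $L$ and $R$, have not moved.
For $a<b$ in $L$, every voter is closer to $b$, and she also prefers $b$ by (A1) applied to $a<b<z$.
Pairs within $R$ are symmetric.

(c) If the core is empty, apply (b).
Otherwise $u$ and $w$ disagree somewhere, and after a reflection the representation has $F[u]<F[w]$.
By (a) and Observation~\ref{ob:left} it is increasing on the core, and (b) applies.
\qed

The next lemma is the `only if' part of Theorem~\ref{th:size}.

\begin{lemma}
\label{le:upper}
Every minimal $n\times m$ obstruction with $m\ge7$ satisfies $3\le n\le m-1$.
\end{lemma}
\proof
By minimality and Proposition~\ref{pr:finite}, the profile is single-peaked and single-crossing.
Thus $n\ge3$ by Proposition~\ref{pr:two}, and there is an axis $1<2<\cdots<m$ by Lemma~\ref{le:axis}.
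For each voter $v$, let $K_v$ be the set of embeddings $0=E[1]<\cdots<E[m]=1$ for which some $F[v]$
satisfies all conditions \eqref{eq:mid}.
These are $n$ convex sets in an affine space of dimension $m-2$, and they have no common point.
By minimality and Lemma~\ref{le:core}(c), any $n-1$ of them have a common point.
Helly's theorem therefore gives $n\le m-1$.
\qed

\section{Definition of the profiles}
\label{sec:frames}
Our minimal obstructions arise from embeddings with ties, by breaking these ties inconsistently.

A \emph{frame} $(X,S)$ consists of two finite sets of real numbers, called \emph{points} and
\emph{colors}.
Its \emph{tie graph} has vertex set $X$.
Two distinct points $x,y$ form an edge if $x+y\in S$, and $x+y$ is the color of this edge.
Thus the edges of color $s$ are pairwise disjoint, and they are the pairs equidistant from $s/2$.

A \emph{stress} assigns real weights $\lambda_e$ to the edges so that the weights sum to zero at
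every point and also within every color.
The frame is \emph{critical} if the stresses form a one-dimensional space, spanned by a stress
$\lambda$ that is non-zero on some edge at every point and on some edge of every color.

A critical frame with stress $\lambda$ defines a profile $\PP(X,S)$ with alternatives $X$ and
voters $S$.
Voter $s$ ranks the alternatives by their distance from $s/2$.
On an edge $e=\{x,y\}$ of color $s$ with $x<y$, she prefers $x$ if $\lambda_e\ge0$, and $y$ otherwise.

\begin{lemma}
\label{le:frame}
For every critical frame, $\PP(X,S)$ is a minimal obstruction.
\end{lemma}
\proof
Order the voters and the alternatives by value.
For $x<y<z$, point $y$ is strictly closer to $s/2$ than one of $x$ and $z$; this gives (A1).
For $x<y$, all voters $s<x+y$ prefer $x$ and all voters $s>x+y$ prefer $y$; this gives (A2).
So if the profile is Euclidean, it has an increasing representation by Lemma~\ref{le:core}(c).
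Consider the sum
\[ \sum_{e=\{x,y\}} \lambda_e\,\bigl(E[x]+E[y]-2F[x+y]\bigr) \]
over all edges.
By \eqref{eq:mid}, every term with $\lambda_e\ne0$ is positive.
But the sum vanishes, since $\lambda$ is a stress.
Hence the profile is not Euclidean.

Now delete a voter or an alternative.
Associate with each edge $\{x,y\}$ of color $s$ the linear form $\xi_x+\xi_y-\sigma_s$ in new variables
$\xi$ and $\sigma$.
The linear dependencies among these forms are exactly the stresses.
The deletion removes an edge with $\lambda_e\ne0$, so the forms of the surviving edges are linearly
independent.
We may therefore choose $\xi$ and $\sigma$ so that each of them equals $1$ if $\lambda_e\ge0$,
and $-1$ otherwise.
Put $E[x]=x+\eps\xi_x$ and $2F[s]=s+\eps\sigma_s$.
For small $\eps>0$ this preserves all strict comparisons of distances, and it breaks every surviving
tie as prescribed.
\qed

It remains to find critical frames with $m$ points and $n$ colors.
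We treat $n\le m/2$ and $n>m/2$ in the next two sections.

\section{Obstructions with few voters}
\label{sec:few}

\begin{lemma}
\label{le:few}
For $m\ge18$ and $3\le n\le m/2$ there is a critical frame with $m$ points and $n$ colors.
\end{lemma}
\proof
We start with the three colors $S=\{-1,\,1,\,2\sqrt2\}$.
For integers $i$ and $j$ with $j\ge0$, let $(i,j)$ stand for the real number
\[ (-1)^{i+j+1}\,\bigl(i+(2j+1)\sqrt2\,\bigr). \]
These numbers are distinct.
By comparing coefficients of $1$ and $\sqrt2$, we see that the pairs with sum in $S$ are precisely
\begin{itemize}
\itemsep=0ex
\item $(i,j)$ and $(i+1,j)$, with color $1$ or $-1$;
\item $(i,j)$ and $(i,j+1)$ for even $i+j$, with color $2\sqrt2$;
\item $(i,0)$ and $(-i,0)$ for odd $i$, with color $2\sqrt2$.
\end{itemize}
This is a brick wall whose bottom row is folded onto itself.
We choose $m$ of its points.
Let $p$ be even and $q$ be odd with $|p-q|=1$, where $p+q=m-5$ for even $m$, and $p+q=m-12$ for odd $m$.
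Then $p\ge4$ and $q\ge3$.

For even $m$, we take
\begin{align*}
X ~=~ &\{(i,0): 0\le i\le p\} ~\cup~ \{(0,1),(1,1),(p,1),(q,1)\} \\
      &\cup~ \{(i,2): 1\le i\le q\}.
\end{align*}
The tie graph is a cycle of length $m$.
Let $\lambda$ alternate between $1$ and $-1$ along it.

For odd $m$, we take
\begin{align*}
X ~=~ &\{(i,0): -4\le i\le p,~ i\ne-2\} ~\cup~ \{(-4,1),(-3,1),(p,1),(q,1)\} \\
      &\cup~ \{(i,2): -3\le i\le q\}.
\end{align*}
The tie graph consists of the triangle $(-1,0),(0,0),(1,0)$, of a disjoint cycle of odd length $m-4$
through the edge between $(3,0)$ and $(-3,0)$, and of the connecting path $(1,0),(2,0),(3,0)$.
Let $\lambda$ take the values $2$ and $-2$ on this path.
Since both cycles are odd, we can extend $\lambda$ by alternating values $\pm1$ around them so that
the weights sum to zero at every point.

In both cases the shape of the graph shows the following.
\begin{itemize}
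\item[($*$)] The edge weightings that sum to zero at every point are the multiples of $\lambda$.
\end{itemize}
Let $\Lambda_s$ be the total weight of color $s$.
The conditions at the points imply $\sum_s\Lambda_s=0$ and
$\sum_s s\Lambda_s=\sum_{e=\{x,y\}}\lambda_e(x+y)=0$.
As the $\Lambda_s$ are integers, all three of them vanish.
So $\lambda$ is a stress.

Next we partition the edges into non-empty \emph{groups}, each of one color and of total weight zero.
For even $m$ we can form $m/2$ groups with weights $1,-1$.
For odd $m$ there are $m+1$ edges, and the two edges of the path have different colors.
Here we can form one group with weights $2,-1,-1$, one with weights $-2,1,1$, and $(m-5)/2$ groups
with weights $1,-1$.
In both cases we have $\lfloor m/2\rfloor$ groups.
By merging groups of equal color, we reach exactly $n$ groups.

Number the groups $1,\ldots,n$, let $s_r$ be the color of group $r$, and let $r(e)$ be the group of
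edge $e$.
The vector $(r(e))_e$ is orthogonal to $\lambda$.
Hence by ($*$) the system $\xi_x+\xi_y=r(e)$, with one equation for each edge $e=\{x,y\}$, has a solution.
For small $\eps>0$, consider the frame with the $m$ points $x+\eps\xi_x$ and the $n$ colors $s_r+\eps r$.
It has the same tie graph as $(X,S)$, and its color classes are the groups.
Thus $\lambda$ is a nowhere vanishing stress of this frame, and by ($*$) the frame is critical.
\qed

\section{Obstructions with many voters}
\label{sec:many}
A frame is \emph{simple} if its tie graph has no isolated point and every color has exactly two edges.
A color with edges $\{a,b\}$ and $\{a',b'\}$ then has the \emph{form} $\xi_a+\xi_b-\xi_{a'}-\xi_{b'}$,
defined up to sign.
The stresses correspond to the linear dependencies among these forms.
So a simple frame is critical if and only if its forms constitute a \emph{circuit}: they have a unique
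dependency up to scaling, and all its coefficients are non-zero.

\begin{observation}
\label{ob:replace}
Let $\Phi=\Phi'-\Phi''$ belong to a circuit, where $\Phi'$ contains a variable that occurs nowhere
in this circuit.
Then replacing $\Phi$ by $\Phi'$ and $\Phi''$ gives a circuit.
\end{observation}
Indeed, the new variable forces every dependency to give opposite coefficients to $\Phi'$ and $\Phi''$.

\begin{lemma}
\label{le:subdivide}
Let $s$ be a color of a simple critical frame.
For all but finitely many real numbers $g$, we can obtain another simple critical frame by adding the
point $g$ and one further point, and by replacing $s$ with two new colors.
\end{lemma}
\proof
Let $s$ have the edges $\{a,b\}$ and $\{a',b'\}$.
Add the points $g$ and $g'=g+a-a'$, and replace $s$ with $g+a$ and $g+b'$.
Apart from finitely many values of $g$, the remaining old colors gain no edges, color $g+a$ has exactly
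the edges $\{g,a\}$ and $\{g',a'\}$, and color $g+b'$ has exactly the edges $\{g,b'\}$ and $\{g',b\}$.
The two new forms differ by the form of $s$, so Observation~\ref{ob:replace} applies.
\qed

The \emph{excess} of a frame is $2|S|-|X|$.
Lemma~\ref{le:subdivide} preserves it, so we need a small starting frame for each positive excess.

The \emph{necklace} of distinct real numbers $p_1,\ldots,p_N$ has the points $p_j$ and $p_j+1$ and the
colors $p_j+p_{j+1}+1$, with indices modulo $N$.
We call it \emph{proper} if these $N$ colors are distinct and the $j$th color has exactly the two edges
$\{p_j+1,p_{j+1}\}$ and $\{p_j,p_{j+1}+1\}$.
Write $D_p=\xi_{p+1}-\xi_p$, and note that the $D_p$ are linearly independent.
The forms of a proper necklace are the cyclic differences $D_{p_j}-D_{p_{j+1}}$.
Hence proper necklaces are simple and critical.

\begin{example}
\label{ex:2}
The necklace of $0,10,1,100$ has $X=\{0,1,2,10,11,100,101\}$ and $S=\{11,12,101,102\}$.
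It is proper and has excess $1$.
If we give positive weight to the edge $\{0,11\}$ and rename the points as $1,\ldots,7$, then
$\PP(X,S)$ is the profile in Example~\ref{ex:1}.
The necklace of $0,2,10,1,100$ has the additional point $3$ and the colors $3,12,13,101,102$.
It is proper and has excess $2$.
\end{example}

For larger excess we use the sequence $0,1,2,3,4,6,9,13,19,\ldots$ defined by
\[ y_j=j \mbox{~~for $0\le j\le3$,}\qquad y_j=y_{j-1}+y_{j-3} \mbox{~~for $j\ge4$.} \]
Its gaps $h_j=y_j-y_{j-1}$ are non-decreasing and belong to the sequence themselves, since
$h_1=h_2=h_3=1$ and $h_j=y_{j-3}$ for $j\ge4$.
For $j\ge4$ we put
\[ z_j ~=~ y_{j-1}+y_{j-2} ~=~ y_j+h_{j-2}, \qquad\mbox{so that}\quad y_j<z_j<y_{j+1}. \]

\begin{lemma}
\label{le:seed}
Let $k\ge4$ and $g=2y_k$, or let $k\ge10$ and $g=y_k$.
Then the frame with
\[ X=\{y_0,\ldots,y_k\}\cup\{g,g+1\}, \qquad S=\{y_{k-1},\,y_k,\,z_4,\ldots,z_k,\,g+2,\,g+3\} \]
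is simple and critical.
\end{lemma}
\proof
We first determine the edges within $\{y_0,\ldots,y_k\}$.
For $j\ge3$, two distinct terms below $y_{j-1}$ have sum less than $y_j$.
So a pair whose sum lies in $[y_j,y_{j+1})$ has larger member $y_{j-1}$ or $y_j$.
The pairs with sum $y_j$ are therefore $\{y_j,0\}$ and $\{y_{j-1},h_j\}$, and the pairs with sum $z_j$
are $\{y_j,h_{j-2}\}$ and $\{y_{j-1},y_{j-2}\}$.

We claim that the only further edges are $\{g,2\}$ and $\{g+1,1\}$ of color $g+2$, and $\{g,3\}$ and
$\{g+1,2\}$ of color $g+3$.
This is clear for $g=2y_k$.
For $g=y_k$ and $k\ge10$ we have $h_{k-2}=y_{k-5}\ge6$, so the colors above $g$ are $g+2<g+3<z_k$.
An edge of color $z_k$ at $g+1$ would need the point $y_{k-5}-1$, which is missing as $h_{k-5}\ge2$.
Another edge of color $g+2$ or $g+3$ would join $y_{k-1}$ to $y_{k-3}+2$ or $y_{k-3}+3$, and these
points are missing as $h_{k-2}\ge6$.
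This proves the claim.
Every point lies on one of the listed edges, so the frame is simple.

The variable $\xi_{g+1}$ occurs in the forms only through $D=\xi_{g+1}-\xi_g$.
We may thus regard $D$ as an independent variable.
Put
\[ A_j=\xi_{y_j}+\xi_0-\xi_{y_{j-1}}-\xi_{h_j}, \qquad
   B_j=\xi_{y_j}+\xi_{h_{j-2}}-\xi_{y_{j-1}}-\xi_{y_{j-2}}. \]
The forms of the frame are
\begin{equation}
\label{eq:forms}
A_{k-1},~~A_k,~~B_4,\ldots,B_k,~~D-D_1,~~D-D_2.
\end{equation}
For $k=4$ we have $A_3=D_2-D_0$, $A_4=D_3-D_0$ and $B_4=D_3-D_1$, so \eqref{eq:forms} is a circuit.
For $k\ge5$, the equation $h_k=y_{k-3}$ gives $A_{k-2}=A_k-B_k$.
The step from $k-1$ to $k$ in \eqref{eq:forms} is therefore a replacement as in
Observation~\ref{ob:replace}, with new variable $\xi_{y_k}$.
By induction, \eqref{eq:forms} is a circuit for all $k\ge4$.
\qed

\begin{lemma}
\label{le:many}
For $m\ge18$ and $m/2<n\le m-1$ there is a critical frame with $m$ points and $n$ colors.
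\end{lemma}
\proof
The required excess $c=2n-m$ satisfies $1\le c\le m-2$.
We find a simple critical frame of excess $c$ with $m_0\le m$ points.
For $c\le2$ we use Example~\ref{ex:2}.
For $3\le c\le9$ we use Lemma~\ref{le:seed} with $k=c+1$ and $g=2y_k$, which gives $c+2$ colors and
$c+4\le13$ points.
For $c\ge10$ we use it with $k=c$ and $g=y_k$, which gives $c+1$ colors and $c+2\le m$ points.
Both $m_0$ and $m$ have the parity of $c$, and we apply Lemma~\ref{le:subdivide} exactly $(m-m_0)/2$ times.
\qed

Theorem~\ref{th:size} now follows from Lemmas~\ref{le:upper}, \ref{le:frame}, \ref{le:few}
and~\ref{le:many}.

\section{Every Euclidean profile lies in a minimal obstruction}
\label{sec:universal}
In this section we prove Theorem~\ref{th:universal}.
Let $(E,F)$ represent an $n\times m$ profile $\PP$, and let $N\ge3$ be the odd number among $n+1$ and $n+2$.
Representations are stable under small perturbations.
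So we may assume that the numbers $s_i=2F[v_i]$ for $i\le n$, further numbers $s_{n+1},\ldots,s_N$,
and the number $1$ are linearly independent over the rationals.

As $N$ is odd, the cyclic system $p_j+p_{j+1}+1=s_j$ has a solution.
The numbers $1,p_1,\ldots,p_N$ are again independent over the rationals, and hence their necklace is proper.
For each alternative $a$ of $\PP$ in turn, we apply Lemma~\ref{le:subdivide} to a color other than
$s_1,\ldots,s_n$, with a point $g=g_a$ very close to $E[a]$.
We end with a critical frame that has $N+m$ colors and $2(N+m)$ points.
In the minimal obstruction given by Lemma~\ref{le:frame}, voter $s_i$ ranks the points $g_a$ by their
distance from $F[v_i]$.
So this obstruction contains $\PP$, and the theorem is proved.

\begin{corollary}
\label{co:count}
There are $2^{\Omega(m\log m)}$ non-isomorphic minimal obstructions with at most $m$ alternatives.
\end{corollary}
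\proof
For a permutation $f$ of $1,\ldots,r$, place voters at $0,1,\ldots,r$ and a pair of alternatives at
$f(j)-\frac12\pm10rj$ for every $j$.
All voters rank the $j$th pair in positions $2j-1$ and $2j$, and voters $i<i'$ disagree on it exactly if
$i<f(j)\le i'$.
Hence the isomorphism type determines $f$ up to reversing the voters.
This gives at least $r!/2$ non-isomorphic Euclidean profiles.
Each lies in a minimal obstruction with at most $3r+3$ voters and $6r+6$ alternatives, and such an
obstruction has at most $2^{9r+9}$ subprofiles.
Now take $r=\lfloor m/6\rfloor-1$.
\qed

\section{Correctness of the characterization}
\label{sec:char}
In this section we prove Theorem~\ref{th:char}.
First suppose that a Euclidean profile contains $\mathcal{B}(k,\pi)$.
The voters $u$ and $w$ disagree somewhere by \eqref{eq:left}, so we may assume $F[u]<F[w]$.
Observation~\ref{ob:left} and \eqref{eq:mid} give
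\[ E[a_{2j-1}]+E[a_{2j}] ~<~ 2F[u_j] ~<~ E[a_{\pi(2j-1)}]+E[a_{\pi(2j)}]. \]
Summing over $j$ yields a contradiction.

Conversely, let $\PP$ be single-peaked and single-crossing, but not Euclidean.
It has an axis by Lemma~\ref{le:axis}, and its core has no increasing representation by
Lemma~\ref{le:core}(b).
From now on we work in the core.
Call a pair $a<b$ \emph{low} for a voter if she prefers $b$, and \emph{high} if she prefers $a$.
We need two facts.
\begin{itemize}
\item[(i)] If $a<b$ is low for a voter, then so is every pair $a'<b'$ with $a'\le a$ and $b'\le b$.
Indeed, (A1) gives first $b\succ a'$ and then $b'\succ a'$.
Symmetrically, high pairs stay high when their members move to the right.
\item[(ii)] If a pair is low for $v_i$, then by (A2) it is low for all later voters.
\end{itemize}
Consider the following system in real variables $x_a$:
\begin{align}
x_a &~<~ x_b &&\mbox{for $a<b$;} \label{eq:order}\\
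x_a+x_b &~<~ x_{a'}+x_{b'} &&\mbox{for $\{a,b\}$ low and $\{a',b'\}$ high for one voter.} \label{eq:pairs}
\end{align}
A solution would give an increasing representation, as each $2F[v]$ could be placed between the low sums
and the high sums of $v$.
So the system is infeasible.
By Gordan's theorem of the alternative, applied over the rationals, there is a non-empty multiset of these
inequalities in which every variable occurs equally often on the left and on the right.
Choose such a multiset of minimum size.

We claim that it has no member $x_p<x_q$ of type \eqref{eq:order}.
Otherwise $x_q$ occurs on the left of another member $I$.
If $I$ is of type \eqref{eq:order}, or if its low pair differs from $\{p,q\}$, then by transitivity or
by (i) we may replace this occurrence of $x_q$ by $x_p$ and discard $x_p<x_q$.
This contradicts minimality.
So $I$ has the low pair $\{p,q\}$, for some voter $v_i$.
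Symmetrically, some member $I'$ has the high pair $\{p,q\}$, for some voter $v_{i'}$.
By (ii) we have $i'<i$, and the low pair of $I'$ is also low for $v_i$.
We may therefore replace $I$ and $I'$ by the single inequality of voter $v_i$ that has the low pair
of $I'$ and the high pair of $I$.
This again contradicts minimality, and the claim follows.

Thus the multiset consists of $k\ge1$ inequalities of type \eqref{eq:pairs}.
Let the $j$th one belong to voter $u_j$ and have the low pair $a_{2j-1}<a_{2j}$.
The members of the high pairs are a rearrangement of $a_1,\ldots,a_{2k}$.
So for some permutation $\pi$, the $j$th high pair is $a_{\pi(2j-1)}<a_{\pi(2j)}$.
By Lemma~\ref{le:core}(a) we have found the configuration $\mathcal{B}(k,\pi)$, with $u=v_1$ and $w=v_n$.
This proves Theorem~\ref{th:char}.

\section{The profiles in higher dimensions}
\label{sec:high}
In this section we prove Theorem~\ref{th:high}.
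We again break ties, but now a counting argument selects the way to do it.
We write $\mathrm{e}$ for Euler's number.

\begin{proposition}
\label{pr:warren}
(Warren~\cite{Wa})\\
For $M\ge W$, any $M$ real polynomials of degree at most two in $W$ variables attain at most
$(8\mathrm{e}M/W)^W$ sign patterns in $\{+,-\}^M$.
\end{proposition}

Given $n\ge3$ and $t$, we fix an integer $k$ so large that
\begin{equation}
\label{eq:k}
\Bigl(\frac{k}{2\mathrm{e}n}\Bigr)^{n} ~>~ (8\mathrm{e}n^2k)^{n-1},
\end{equation}
and we put $K=2nk$.
Consider the grid $\{1,\ldots,L\}^2$ and the linear functions $\ell_i(x,y)=x+iy$ for $1\le i\le n$.
An \emph{$i$-line} is a level set of $\ell_i$ that meets the grid, and a \emph{line} is an $i$-line for
some $i$.
There are at most $2nL$ $i$-lines.
Every line has at most $L$ grid points, and two distinct lines share at most one.
The \emph{incidence graph} of a set $A$ of grid points joins each point of $A$ to the $n$ lines through it.

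\begin{lemma}
\label{le:girth}
For large $L$ there is a set $A$ of $N=kL$ grid points, with at most $K$ points on every line, whose
incidence graph has no cycle of length at most $2t$.
\end{lemma}
\proof
We add points one at a time.
While $|A|<kL$, fewer than $nkL/K=L/2$ lines carry $K$ points of $A$, and they cover fewer than $L^2/2$
grid points.
A new point closes a short cycle only if it lies on two lines at distance at most $2t-2$ in the current
incidence graph.
At most $nkL$ lines meet $A$, and all degrees are at most $K$.
So there are at most $nkL\cdot K^{2t}$ such pairs of lines, and each pair excludes at most one point.
Altogether, including the points of $A$, at most $L^2/2+O(L)$ points are unavailable.
For large $L$ we can continue.
\qed

Let $\mathcal{F}$ be the family of all profiles with alternatives $A$ and voters $v_1,\ldots,v_n$ in
which $v_i$ ranks by increasing value of $\ell_i$, with an arbitrary order on each $i$-line.

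\begin{lemma}
\label{le:local}
Every profile in $\mathcal{F}$ has property (b) of Theorem~\ref{th:high}.
\end{lemma}
\proof
Let $B\subseteq A$ have at most $t$ points, so that its incidence graph is a forest.
We choose vectors $\xi_a\in\RR^2$ for $a\in B$ so that on every $i$-line, the values $\ell_i(\xi_a)$
increase strictly along the ranking of $v_i$.
To do so, root every component that meets $B$ at a point with vector $0$, and process the lines from the
root downwards.
When a line is processed, only its parent already has a vector, and the vectors of its children can be
chosen as needed.

Put $E[a]=a+\eps\xi_a$ with small $\eps>0$.
Then $a\succ_{v_i}b$ implies $\ell_i(E[a])<\ell_i(E[b])$ for all $a,b\in B$.
With $F[v_i]=-R\cdot(1,i)$ we have
\[ \|E[a]-F[v_i]\|^2 ~=~ \|E[a]\|^2+2R\,\ell_i(E[a])+R^2(1+i^2). \]
For large $R$ this is a representation in the plane.
\qed

\begin{lemma}
\label{le:global}
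For large $L$, some profile in $\mathcal{F}$ has property (a) of Theorem~\ref{th:high}.
\end{lemma}
\proof
Suppose that the $i$-lines carry $c_1,c_2,\ldots$ points of $A$.
These are at most $2nL$ numbers with sum $N=kL$.
By convexity of $c\log c$, the number of possible rankings of $v_i$ is
\[ \prod_j c_j! ~\ge~ \prod_j (c_j/\mathrm{e})^{c_j} ~\ge~ \Bigl(\frac{k}{2\mathrm{e}n}\Bigr)^{N}. \]
Hence $|\mathcal{F}|\ge(k/(2\mathrm{e}n))^{nN}$.

A representation in $\RR^{n-1}$ has $W=(n-1)(N+n)$ coordinates.
If it represents a member of $\mathcal{F}$, then this member is determined by the signs of the quadratic
polynomials $\|E[a]-F[v_i]\|^2-\|E[b]-F[v_i]\|^2$, one for each pair $\{a,b\}$ on a common $i$-line.
None of these signs is zero.
There are at most $M=nNK/2=n^2kN$ such polynomials, and by repeating some we may assume that there are
exactly $M$.
For large $L$ we have $W\le M\le n^2kW$.
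By Proposition~\ref{pr:warren}, at most $(8\mathrm{e}n^2k)^{(n-1)(N+n)}$ members of $\mathcal{F}$ are
$(n-1)$-Euclidean.
By \eqref{eq:k}, this is less than $|\mathcal{F}|$ once $N$ is large.
\qed

Lemmas~\ref{le:local} and~\ref{le:global} together prove Theorem~\ref{th:high}.

\section{Conclusions}
\label{sec:conclusion}
Bounding the electorate gives a finite characterization of the $d$-Euclidean domain only up to
$\max\{d,2\}$ voters.
On the line, every number $n\ge3$ of voters occurs in infinitely many minimal obstructions, and for
$m\ge18$ the bound $n\le m-1$ is the only other restriction on their size.

Three questions remain.
First, we have not determined all sizes with $m\le17$, which is a finite problem.
Secondly, Theorem~\ref{th:char} does not say which profiles with a balanced configuration are minimal,
so the enumeration asked for in \cite{CPW} is still open.
By Theorem~\ref{th:universal} and Corollary~\ref{co:count}, such a list must exhibit every Euclidean
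profile and must grow faster than exponentially.
The case of three voters may be more tractable.
Finally, for $d\ge2$ Theorem~\ref{th:high} yields infinitely many minimal non-$d$-Euclidean profiles with
exactly $d+1$ voters.
We do not know whether the same holds for every larger number of voters.

\begin{thebibliography}{99}

\bibitem{BH}
{\sc M.A. Ballester and G. Haeringer} (2011).
A characterization of the single-peaked domain.
\emph{Social Choice and Welfare 36}, 305--322.

\bibitem{BiLi}
{\sc Y. Bilu and N. Linial} (2005).
Monotone maps, sphericity and bounded second eigenvalue.
\emph{Journal of Combinatorial Theory, Series B 95}, 283--299.

\bibitem{BL}
{\sc A. Bogomolnaia and J.-F. Laslier} (2007).
Euclidean preferences.
\emph{Journal of Mathematical Economics 43}, 87--98.

\bibitem{BCW}
{\sc R. Bredereck, J. Chen, and G.J. Woeginger} (2013).
A characterization of the single-crossing domain.
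\emph{Social Choice and Welfare 41}, 989--998.

\bibitem{BC}
{\sc L. Bulteau and J. Chen} (2022).
2-dimensional Euclidean preferences.
arXiv:2205.14687.

\bibitem{CG}
{\sc J. Chen and S. Grottke} (2021).
Small one-dimensional Euclidean preference profiles.
\emph{Social Choice and Welfare 57}, 117--144.

\bibitem{CPW}
{\sc J. Chen, K.R. Pruhs, and G.J. Woeginger} (2017).
The one-dimensional Euclidean domain: finitely many obstructions are not enough.
\emph{Social Choice and Welfare 48}, 409--432.

\bibitem{Co}
{\sc C.H. Coombs} (1964).
\emph{A Theory of Data}.
Wiley, New York.

\bibitem{DF}
{\sc J.-P. Doignon and J.-C. Falmagne} (1994).
A polynomial time algorithm for unidimensional unfolding representations.
\emph{Journal of Algorithms 16}, 218--233.

\bibitem{EF}
{\sc E. Elkind and P. Faliszewski} (2014).
Recognizing 1-Euclidean preferences: an alternative approach.
In \emph{Proceedings of the 7th International Symposium on Algorithmic Game Theory (SAGT'2014)}, 146--157.

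\bibitem{ELP}
{\sc E. Elkind, M. Lackner, and D. Peters} (2022).
Preference restrictions in computational social choice: a survey.
arXiv:2205.09092.

\bibitem{Ho}
{\sc H. Hotelling} (1929).
Stability in competition.
\emph{Economic Journal 39}, 41--57.

\bibitem{Kn}
{\sc V. Knoblauch} (2010).
Recognizing one-dimensional Euclidean preference profiles.
\emph{Journal of Mathematical Economics 46}, 1--5.

\bibitem{Pe}
{\sc D. Peters} (2017).
Recognising multidimensional Euclidean preferences.
In \emph{Proceedings of the 31st AAAI Conference on Artificial Intelligence (AAAI'2017)}.
arXiv:1602.08109.

\bibitem{Sc}
{\sc D. Scott} (1964).
Measurement structures and linear inequalities.
\emph{Journal of Mathematical Psychology 1}, 233--247.

\bibitem{SS}
{\sc D. Scott and P. Suppes} (1958).
Foundational aspects of theories of measurement.
\emph{Journal of Symbolic Logic 23}, 113--128.

\bibitem{Wa}
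{\sc H.E. Warren} (1968).
Lower bounds for approximation by nonlinear manifolds.
\emph{Transactions of the American Mathematical Society 133}, 167--178.

\end{thebibliography}
\end{document}
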